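\documentclass[twoside,leqno,twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathrm{E}}
\def\remark{\noindent{\bf Remark.}\hskip 5pt}

\begin{document}

\title{\Large The Approximability of TSP with Neighborhoods for Lines in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
In the TSP with neighborhoods (TSPN) one asks for a shortest tour meeting each of $n$ given regions. We show that TSPN for lines in $\R^3$ has no constant-factor approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and no $(\log n)^{1-\eps}$-approximation unless NP has randomized quasi-polynomial algorithms. The lines may be required to be pairwise disjoint. Only APX-hardness was known. We also give a randomized polynomial-time $O(\log^{5/2}n)$-approximation, improving on $O(\log^3 n)$. The algorithm works in every fixed dimension, and it applies equally to the Euclidean one-of-a-set TSP.
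\end{abstract}

\section{Introduction}

An inspector must touch each of $n$ long straight cables in space. She may touch each cable wherever she likes, and she wants her round trip to be short. This is the {\em TSP with neighborhoods} (TSPN) of Arkin and Hassin~\cite{ah}, in the case that the neighborhoods are lines. In the plane it can be solved exactly in polynomial time~\cite{jonsson}. How well it can be approximated in 3-space was asked by Dumitrescu and Mitchell~\cite{dm}, and the question is singled out among the open problems in Mitchell's paper on fat regions~\cite{fat}.

Our main result is that a polylogarithmic ratio is unavoidable. Under standard complexity assumptions, no efficient algorithm achieves a constant ratio, or even the ratio $(\log n)^{1-\eps}$ (Theorem~\ref{thm:hard}). The best previous lower bound was $1+1/230000$.

Our second result is a polynomial-time algorithm with ratio $O(\log^{5/2}n)$ (Theorem~\ref{thm:alg}). It also handles regions that are arbitrary finite sets, the ``one-of-a-set'' problem raised in~\cite{fat}. The exponents $1$ and $5/2$ do not match, and we do not determine the true one.

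\paragraph{Related Work.}
In the plane, TSPN has constant-factor approximations for connected regions that are disjoint~\cite{m10} or have comparable diameters~\cite{dm}. Our lower bound shows that neither result extends to 3-space, even for segments. For hyperplanes in any fixed dimension there is a PTAS~\cite{afhs}.

For lines in $\R^3$, Dumitrescu and T\'oth~\cite{dt} obtained the ratio $O(\log^3n)$. They reduce to the group Steiner tree problem, which is solved by a tree embedding~\cite{frt} followed by the rounding of Garg, Konjevod and Ravi~\cite{gkr}. Antoniadis, Kisfaludi-Bak, Laekhanukit and Vaz~\cite{aklv} proved the APX-hardness quoted above. They also proved a lower bound of $2-\eps$ in dimension $O(\log n)$ under the Unique Games Conjecture, and gave an $O(\log^2n)$-approximation running in time $n^{O(\log\log n)}$. We know of no earlier polynomial-time ratio $o(\log^3 n)$ for lines or for finite sets.

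Our reduction passes through the problem of stabbing lines in the plane by points, for which the published lower bound is APX-hardness (see~\cite{kar,dj}). The corresponding integrality gap has been studied in the form of $\eps$-nets for lines, by Alon~\cite{alon}, Balogh and Solymosi~\cite{bsol}, Balogh and Samotij~\cite{bsam}, and Hoshen and Samotij~\cite{hs}, who obtained the optimal bound. From~\cite{bsol,bsam} we take the idea of analyzing a random subset of a grid with hypergraph containers. Our containers are adapted from the hard-core construction of Campos and Samotij~\cite{cs}. The passage from label cover to hypergraphs follows Lund and Yannakakis~\cite{ly}.

Our algorithm guesses midpoints recursively, as do Chekuri and P\'al~\cite{cp}. It unfolds the guesses into a tree, as in~\cite{cdlv,aklv}, and rounds as in~\cite{gkr}. The new point is that a constant number of bits per guess suffices, on average, if one accepts a loss of $O(\sqrt{\log n})$. The reason is a sum-of-squares estimate in the spirit of Jones's traveling salesman theorem~\cite{jones}.

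\paragraph{Preliminaries.}
A {\em tour} is a closed curve that meets every region, and $L^*$ is the length of a shortest tour. We write $[m]=\{1,\dots,m\}$. For a set $\cL$ of lines in the plane, $\tau(\cL)$ is the least number of points that together meet every line of $\cL$.

A {\em hypergraph} is a pair $(V,E)$ with $E\subseteq V^k$; an edge may repeat a vertex. A {\em cover} is a set of vertices that meets every edge. We use the bound $\sum_{i\le m}\binom{N}{i}\le(eN/m)^m$, valid for real $0<m\le N$.

The hard instances have rational coordinates. The algorithm is described in the real RAM model.

We use the PCP theorem~\cite{almss} and parallel repetition~\cite{raz} in the following standard form (see~\cite{feige}). Let $q\ge2$. A 3SAT formula of size $N$ can be transformed in time $N^{O(\log q)}$ into a regular bipartite graph with vertex set $U$, an alphabet $\Sigma$ of size $q^{O(1)}$, and a set of {\em allowed} pairs of labels for each edge, with these properties:
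\begin{itemize}
\item if the formula is satisfiable, some labeling $U\to\Sigma$ gives every edge an allowed pair;
\item otherwise, every labeling does so for less than a $1/(32q^2)$ fraction of the edges.
\end{itemize}
(The usual instance is biregular. To make it regular, replace each vertex by as many clones as there are vertices on the opposite side, and join all clones of adjacent vertices. The optimal fraction does not change.)

\section{Structural Results}

We begin by showing that tours in space can count points in the plane.

\begin{lemma}\label{lem:lift}
Let $\cL$ be a set of $m\ge1$ lines $y=p+sx$ with integer coefficients $|p|,|s|\le B$, where $B\ge1$ is an integer. In time polynomial in $m$ and $B$ one can construct $130B^4m$ pairwise disjoint lines in $\R^3$, all parallel to one plane, for which
\[5B^2\tau(\cL)\le L^*\le48B^2\tau(\cL).\]
\end{lemma}

\begin{proof}
Put $\tau=\tau(\cL)$, $\delta=1/(13B^2)$ and $J=130B^4$, so that $J\delta=10B^2$. Number the lines $\ell_0,\dots,\ell_{m-1}$. For $0\le j<J$, {\em layer} $j$ consists of the horizontal lines
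\[\ell_i\times\{(2j+i/m)\delta\},\qquad 0\le i<m.\]

For the upper bound, take an optimal stabbing set in which each point is the intersection of two lines or has the form $(0,p)$. Its points satisfy $|x|\le2B$ and $|y|\le3B^2$, so any two are within distance $8B^2$. Visit them in turn at height $0$, and at each one climb to height $2J\delta=20B^2$ and return. This tour has length at most $48B^2\tau$.

For the lower bound, cut an optimal tour into $\lfloor L^*/\delta\rfloor+1$ arcs, each shorter than $\delta$. An arc meets at most one layer. We claim that the lines it meets project to lines of $\cL$ with a common point.

Let $(x_0,y_0)$ be the projection of a point of the arc. For each line met by the arc, $e_i=p_i+s_ix_0-y_0$ satisfies $|e_i|\le2B\delta$. Two such lines cannot be parallel, since their intercepts would differ by less than $1$. For three such lines, the determinant with rows $(1,s_i,p_i)$ equals the determinant with rows $(1,s_i,e_i)$. It is thus an integer of absolute value at most $12B^2\delta<1$. So it vanishes, and the three lines are concurrent. This proves the claim.

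Each layer therefore needs at least $\tau$ arcs, and $L^*\ge(J\tau-1)\delta\ge5B^2\tau$.
\end{proof}

The next two lemmas serve the algorithm. The first supplies a starting point.

\begin{lemma}\label{lem:start}
Given $n$ lines in $\R^d$, with $d$ fixed, one can compute in polynomial time a set of points, one of which lies on a tour of length at most $5L^*$.
\end{lemma}

\begin{proof}
Linear programming gives the least side length $D$ of an axis-parallel cube that meets all the lines. If $D=0$ the lines have a common point. Otherwise $D\le L^*\le n\sqrt d\,D$, so by trying $O(\log n)$ values we may assume that we know some $L\in[L^*,2L^*]$.

Let $u_i$ be a unit vector along $\ell_i$, oriented so that $\langle u_i,u_1\rangle\ge0$. Let $\theta=\max_i|u_i-u_1|$, attained at $i=j$. If $\theta=0$, an optimal tour can be translated to pass through any point of $\ell_1$.

Otherwise, let $o$ be the point of $\ell_1$ closest to $\ell_j$. The distance from $o+tu_1$ to $\ell_j$ is at least $|t|\theta/\sqrt2$. Hence an optimal tour meets $\ell_1$ at a point with $|t|\le L/\theta$. We output the points $o+i\frac{L}{n\theta}u_1$ for integers $|i|\le n$.

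Regard the optimal tour as a polygon with one vertex on each line. Slide the vertex on each $\ell_i$ by $t'u_i$, where $|t'|\le L/(n\theta)$ is chosen to bring the vertex on $\ell_1$ to an output point. Each of the $n$ edges grows by at most $2\theta|t'|\le2L/n$.
\end{proof}

Let $\gamma:[0,1]\to\R^d$ be a 1-Lipschitz curve. For an interval $I=[t,t']$, define its {\em deviation}
\[b_I=\Bigl|\gamma\Bigl(\frac{t+t'}2\Bigr)-\frac{\gamma(t)+\gamma(t')}2\Bigr|\le\frac{|I|}2 .\]
Dyadic intervals of length $2^{-j}$ are said to have {\em depth} $j$.

\begin{lemma}\label{lem:dev}
The deviations of the dyadic intervals of depth less than $h$ sum to at most $\sqrt h/2$.
\end{lemma}

\begin{proof}
Let $v_I$ be the mean velocity of $\gamma$ on $I$. On the two halves $J,J'$ of $I$ the mean velocities are $v_I\pm w$, where $|w|=2b_I/|I|$. Therefore
\[|J||v_J|^2+|J'||v_{J'}|^2=|I||v_I|^2+4b_I^2/|I|.\]
Summing over $I$, and using $|v_J|\le1$ at depth $h$, gives $\sum_Ib_I^2/|I|\le1/4$. Since $\sum_I|I|=h$, the Cauchy--Schwarz inequality finishes the proof.
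\end{proof}

\section{Hardness of Approximation}

By Lemma~\ref{lem:lift}, it is enough to produce sets of lines in the plane with a large gap in $\tau$. We do this in three steps. First we construct hypergraphs whose gap is nearly as large as their edge size. Next we draw such a hypergraph at random on a grid. The drawing is hard to stab as long as few stabbing points lie off the grid. Finally, we overlay many sheared copies of the drawing, which makes points off the grid expensive.

\paragraph{The Hypergraph.}

\begin{lemma}\label{lem:hyper}
Let $q$ be a prime. From a 3SAT formula of size $N$ one can construct a hypergraph with edge size $k=O(q\log q)$, $k\ge2$, and $\nu=N^{O(\log q)}$ vertices, in time $\nu^{O(k)}$, such that:
\begin{itemize}
\item if the formula is satisfiable, there is a cover with $\nu/q$ vertices;
\item otherwise, every cover has more than $\nu/16$ vertices.
\end{itemize}
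\end{lemma}

\begin{proof}
Take the labeling instance from the preliminaries, and regard $\Sigma$ as a subset of $\mathbb F_q^t$ with $t=O(1)$. The vertices are the pairs $(u,f)$ with $u\in U$ and $f:\mathbb F_q^t\to\mathbb F_q$ affine.

Let $r=\lceil4tq\ln q\rceil$ and $k=2r$. For an edge $uu'$ of the graph, the tuple
\[(u,f_1),\dots,(u,f_r),\ (u',f'_1),\dots,(u',f'_r)\]
is an edge of the hypergraph if every allowed pair $(a,a')$ has $f_i(a)=0$ or $f'_i(a')=0$ for some $i$. If the labeling $(a_u)$ satisfies all edges of the graph, then $\{(u,f):f(a_u)=0\}$ is a cover with $\nu/q$ vertices.

Conversely, let $X$ be a cover with at most $\nu/16$ vertices, and put $X_u=\{f:(u,f)\in X\}$. Call $u$ {\em light} if $X_u$ contains at most a quarter of the affine functions. At most a quarter of the vertices of $U$ are not light. By regularity, at least half of the graph's edges have two light ends.

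Call a label $a$ {\em popular} at a light vertex $u$ if $\Pr[f\in X_u\mid f(a)=0]\ge1/2$ for uniform $f$. The functions $f\mapsto\mathbf 1[f(a)=0]-1/q$, for different $a$, are orthogonal and have squared norm at most $1/q$. For popular $a$, the inner product with $\mathbf 1_{X_u}$ is at least $1/(4q)$. By Bessel's inequality, at most $4q$ labels are popular at $u$.

Suppose that an edge $uu'$ with light ends has no allowed pair of popular labels. Choose $f_1,\dots,f_r$ outside $X_u$ and $f'_1,\dots,f'_r$ outside $X_{u'}$, uniformly and independently. In each allowed pair some label is not popular, and each function on that side vanishes at it with probability at least $1/(2q)$. The pair thus escapes all the functions with probability at most $(1-\frac1{2q})^r<q^{-2t}$. There are at most $q^{2t}$ pairs, so some choice gives an edge of the hypergraph that misses $X$. This is impossible.

Hence, if each light vertex takes a random popular label (when it has one), the expected fraction of satisfied edges is at least $\frac12(4q)^{-2}=1/(32q^2)$. So the formula is satisfiable.
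\end{proof}

\paragraph{Drawing the Hypergraph.}
Fix a hypergraph $(V,E)$ from Lemma~\ref{lem:hyper}, and put
\[Q=2^{31}k^4\nu^3,\quad W=Q^{k-1},\quad \Delta=\frac W{2k},\quad M=W\Delta.\]
Let $\cB$ consist of the $M$ lines $y=p+sx$ with integers $1\le p\le W$ and $0\le s<\Delta$. The {\em grid} is $G=[2k]\times[2W]$. Each line of $\cB$ contains exactly $2k$ grid points. Each point of the plane lies on at most $\Delta$ lines of $\cB$.

Let $\Omega=G\times V$, so $|\Omega|=4k\nu W$. A {\em witness} for a line $\ell\in\cB$ is a set
\[\{(g_1,v_1),\dots,(g_k,v_k)\}\subseteq\Omega\]
in which $g_1,\dots,g_k$ are distinct grid points of $\ell$ and $(v_1,\dots,v_k)\in E$.

Form $R\subseteq\Omega$ by including each element independently with probability $1/(4k\nu)$. Let $\cK$ be the set of lines of $\cB$ that have a witness contained in $R$. It can be computed in time polynomial in $M$.

\begin{lemma}\label{lem:yes}
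If the formula is satisfiable, then with probability at least $3/4$ some set of at most $4W/q$ grid points stabs $\cK$.
\end{lemma}

\begin{proof}
Let $X$ be a cover with $\nu/q$ vertices. The points $g$ such that $(g,v)\in R$ for some $v\in X$ stab $\cK$. Their expected number is at most $W/q$.
\end{proof}

The following estimate is the heart of the reduction. Its exponent is a constant times $\E|R|=W$, with no loss in $k$.

\begin{lemma}\label{lem:key}
Suppose that the formula is unsatisfiable, and fix $\cB'\subseteq\cB$ with $|\cB'|\ge3M/4$. Then
\[\Pr[\cB'\cap\cK=\emptyset]\le e^{-W/512}.\]
\end{lemma}

\begin{proof}
Call a subset of $\Omega$ {\em free} if it contains no witness for a line of $\cB'$. Subsets of free sets are free. We must bound the probability that $R$ is free.

Put $\sigma=1/Q$ and $\xi=1/(64k^2\nu)$. Let $A$ be an auxiliary random subset of $\Omega$ that contains each element independently with probability $\sigma$. For $F\subseteq\Omega$ let $Z(F)=\Pr[F\cup A\text{ is free}]$. For free $F$ define the {\em container}
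\[C(F)=\{\omega\in\Omega: Z(F\cup\{\omega\})\ge(1-\xi)Z(F)\}.\]

{\em Few containers suffice.}
Given a free set $I$, start with $F=\emptyset$. As long as some $\omega\in I$ lies outside $C(F)$, add it to $F$. At all times
\[e^{-2\sigma|\Omega|}\le\Pr[A=\emptyset]\le Z(F)\le e^{-\xi|F|}.\]
So the process ends with $I\subseteq C(F)$ and $|F|\le\phi|\Omega|$, where $\phi=2\sigma/\xi=2^{-24}(k\nu)^{-2}$. Since $\phi\ln(e/\phi)\le2\sqrt\phi$, the number of such sets $F$ is at most $\exp(2\sqrt\phi\,|\Omega|)=e^{W/512}$.

{\em Every container omits at least $|\Omega|/256$ elements.}
Suppose that $C=C(F)$ omits fewer. Call $v\in V$ {\em deficient} for a line if $(g,v)\notin C$ for more than $k$ of the $2k$ grid points $g$ of that line. The average number of deficient vertices over the lines of $\cB$ is at most
\[\frac{\Delta|\Omega|}{256\,kM}=\frac\nu{64}.\]
Thus at most $M/4$ lines have more than $\nu/16$ deficient vertices.

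For each of the other lines, the deficient vertices do not form a cover, so some edge avoids them. Each vertex of that edge is available at $k$ or more grid points of the line. We can therefore choose distinct points greedily and obtain a witness inside $C$.

This gives a family $\mathcal F$ of at least $M/2$ witnesses inside $C$, for distinct lines of $\cB'$. Each element of $\Omega$ is in at most $\Delta$ of them, and two of them share at most one element. Call a member of $\mathcal F$ {\em isolated} if it is contained in $A$ and no other member that meets it is contained in $A$. This happens with probability at least $\sigma^k(1-k\Delta\sigma^{k-1})=\sigma^k/2$. So the expected number of isolated members is at least
\begin{equation}\label{eq:iso}
M\sigma^k/4=\sigma W/(8k).
\end{equation}

Now let $A'$ be distributed as $A$ conditioned on $F\cup A$ being free. Reveal the elements of $\Omega$ one at a time. Because subsets of free sets are free, the conditional probability that the next element lies in $A'$ is never more than $\sigma$. We can thus couple the two sets so that $A'\subseteq A$. For $\omega\in C$ we have
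\[\Pr[\omega\in A']=\sigma\,\frac{Z(F\cup\{\omega\})}{Z(F)}\ge(1-\xi)\sigma .\]
It follows that
\[\E\,|(A\setminus A')\cap C|\le\xi\sigma|\Omega|=\sigma W/(16k).\]
But $A'$ is free, so each isolated member has an element in $(A\setminus A')\cap C$, and the isolated members are disjoint. This contradicts~\eqref{eq:iso}.

By the second claim, $R$ lies in a given container with probability at most $e^{-W/256}$. A union bound over the containers of the first claim completes the proof.
\end{proof}

Put $\Lambda=\lceil3\ln M\rceil$ and $\eta=c/\ln k$. The absolute constant $c>0$ is chosen so small that, for all $k\ge2$,
\[\eta\ln(4ek/\eta)+2\eta\le1/1024 .\]

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then with probability at least $3/4$ the set $\cK$ cannot be stabbed by at most $\eta W$ grid points together with at most $2\eta W/\Lambda$ arbitrary points.
\end{lemma}

\begin{proof}
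Such a set has at most $W/4$ points, so the set $\cB'$ of lines that it misses has size at least $3M/4$. We count the possibilities for $\cB'$. There are at most $(4ek/\eta)^{\eta W}$ choices of grid points. The set of lines of $\cB$ through an arbitrary point is empty, is a single line, or is determined by two of its members. So each arbitrary point contributes a factor of at most $M^2+1\le e^\Lambda$. In all there are at most $e^{W/1024}$ possibilities. By Lemma~\ref{lem:key}, the probability that one of them is disjoint from $\cK$ is at most $e^{-W/1024}<1/4$.
\end{proof}

\paragraph{Charging for Points Off the Grid.}
We choose integers $\lambda_{z,j}$ for $z\in[2k]$ and $j\in[\Lambda]$. For $a\in[\Lambda]^{2k}$, the {\em copy} $\cK_a$ is the image of $\cK$ under the shear
\[(x,y)\mapsto\Bigl(x,\ y+\sum_{z}\lambda_{z,a_z}(x-z)\Bigr).\]
Let $\cL$ be the union of the copies. It has at most $n_0=M\Lambda^{2k}$ lines.

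A {\em $z$-fiber} is a set of $\Lambda$ indices $a$ that agree outside coordinate $z$. The shears belonging to a $z$-fiber agree on the line $x=z$. Thus a grid point can be shared by $\Lambda$ copies. The next lemma rules out essentially all other sharing.

\begin{lemma}\label{lem:generic}
In time polynomial in $n_0$ one can choose the $\lambda_{z,j}\in[2n_0^3]$ so that the copies have no line in common and every point of the plane is of one of two kinds:
\begin{description}
\item[(1)] it lies on a line $x=z$ with $z\in[2k]$, and all copies that it meets belong to one $z$-fiber;
\item[(2)] it meets at most two copies.
\end{description}
\end{lemma}

\begin{proof}
Represent the line $y=p+sx$ by the vector $(p,s)$, and put $e_z=(-z,1)$. The shear with index $a$ adds $\sum_z\lambda_{z,a_z}e_z$ to this vector. Treat the $\lambda_{z,j}$ as variables.

Take three lines, from copies $a,a',a''$ that are not all equal. If the lines are concurrent, then
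\[P=\det\Bigl(u+\sum_z\alpha_ze_z,\ w+\sum_z\beta_ze_z\Bigr)\]
vanishes. Here $u$ and $w$ are the differences between the underlying lines of $\cK$, and
\[\alpha_z=\lambda_{z,a'_z}-\lambda_{z,a_z},\qquad\beta_z=\lambda_{z,a''_z}-\lambda_{z,a_z}.\]
We claim that $P$ is the zero polynomial only if $a,a',a''$ lie in one $z$-fiber and $u,w$ are multiples of $e_z$. In that event the three lines meet on $x=z$. There are three cases.

Suppose that two indices are equal, say $a=a'$. Then $u\ne0$, and $P=\det(u,w)+\sum_z\beta_z\det(u,e_z)$. If $P$ is zero, then $u$ is parallel to $e_z$ whenever $\beta_z\ne0$. So there is just one such $z$, and $w$ is a multiple of $e_z$ too.

Suppose that the indices are distinct and lie in one $z$-fiber. Then
\[P=\det(u,w)+\alpha_z\det(e_z,w)+\beta_z\det(u,e_z).\]
The linear forms $\alpha_z$ and $\beta_z$ are independent, and the claim follows.

Suppose finally that the indices are distinct and lie in no fiber. The quadratic part of $P$ is
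\[\sum_{z<z'}(z'-z)(\alpha_z\beta_{z'}-\alpha_{z'}\beta_z),\]
and different summands have no monomial in common. If it is zero, then $\alpha_z\beta_{z'}=\alpha_{z'}\beta_z$ for all $z,z'$. The nonzero vectors $\alpha$ and $\beta$ then have the same support, which has at least two elements. Choose $z$ with $a'_z\ne a''_z$, and another $z'$ in the support. The forms $\alpha_z$ and $\beta_z$ are nonzero and not proportional, while $\alpha_{z'}$ and $\beta_{z'}$ are nonzero and involve other variables. So $\alpha_z\beta_{z'}\ne\alpha_{z'}\beta_z$, a contradiction. The claim is proved.

Collect all the nonzero polynomials $P$, together with the slope differences of pairs of lines from different copies. These are fewer than $n_0^3$ nonzero polynomials of degree at most two. Fix the variables one at a time. Each polynomial becomes zero for at most two values of the current variable, so some value in $[2n_0^3]$ keeps them all nonzero.

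Now let a point meet three or more copies. Fix two lines through it, from different copies $a$ and $a'$. Applying the claim to these two and any third line through the point shows that the point is of kind~(1), with $z$ the unique coordinate in which $a$ and $a'$ differ.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $T=W\Lambda^{2k-1}$. If the formula is satisfiable, then $\tau(\cL)\le4T/q$ with probability at least $3/4$. If it is not, then $\tau(\cL)>\eta T/3$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
In the first case take the grid points of Lemma~\ref{lem:yes}. A grid point on $x=z$ has one image for each $z$-fiber, so it has at most $\Lambda^{2k-1}$ images. These images stab $\cL$.

In the second case assume the conclusion of Lemma~\ref{lem:no}, and suppose that at most $\eta T/3$ points stab $\cL$. Classify each of them as being of kind~(1) or kind~(2). A uniformly random copy is met, in expectation, by at most $\eta W/3$ points of kind~(1) and at most $2\eta W/(3\Lambda)$ points of kind~(2). By Markov's inequality, some copy is met by at most $\eta W$ points of kind~(1) and at most $2\eta W/\Lambda$ points of kind~(2). Undo the shear of this copy. The points of kind~(1) that meet it become grid points, and Lemma~\ref{lem:no} is contradicted.
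\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:hard}
Consider TSPN for $n$ pairwise disjoint lines in $\R^3$, all parallel to one plane. The following hold, also for randomized algorithms.
\begin{description}
\item[(a)] No polynomial-time algorithm achieves a constant ratio, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\item[(b)] For any fixed $\eps>0$, no quasi-polynomial-time algorithm achieves ratio $(\log n)^{1-\eps}$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,N})$.
\item[(c)] No polynomial-time algorithm achieves ratio $o(\log n/(\log\log n)^4)$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{N^\beta})$ for every $\beta>0$.
\end{description}
\end{theorem}

\begin{proof}
Given a formula of size $N$ and a prime $q$, construct $\cL$. If $\cL$ is empty, declare the formula satisfiable. Otherwise apply Lemma~\ref{lem:lift}. The coefficients of the lines of $\cL$ are integers bounded by a polynomial in $n_0$, and $\log n_0=O(k\log(k\nu))$. So the number $n$ of lines in space and the time to construct them are at most
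\[\exp\bigl(O(q\log^2q\,\log N)\bigr).\]
By Lemmas~\ref{lem:lift} and~\ref{lem:gap}, with probability at least $3/4$ we have $L^*\le192B^2T/q$ if the formula is satisfiable, and $L^*>5B^2\eta T/3$ if it is not. The ratio of these thresholds is $\Omega(q/\log q)$. An algorithm with a smaller approximation ratio therefore decides 3SAT with bounded error.

For (a), take $q$ to be a large constant.

For (b), take $q=\Theta((\log N)^{2/\eps})$. Then $\log n=O(q^{1+\eps/2}\log^2q)$, so $(\log n)^{1-\eps}=o(q/\log q)$.

For (c), take $q=\Theta(N^{\beta'})$ with $\beta'>0$ an arbitrarily small constant. Then $\log n=O(q\log^3q)$, so $\log n/(\log\log n)^4=O(q/\log q)$. The total running time is $2^{O(N^{2\beta'})}$.
\end{proof}

\remark The theorem also holds for pairwise disjoint segments of nearly equal lengths. Clip each line to a long segment containing its part inside the box used in Lemma~\ref{lem:lift}; both bounds of that lemma persist. It holds as well for $j$-dimensional flats in $\R^d$ whenever $1\le j\le d-2$. As in~\cite{aklv}, replace each line $\ell$ by $\ell\times\R^{j-1}$, which does not change $L^*$.

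\section{The Algorithm}

Fix $d$. We first assume that the tour must pass through a given point, which we take to be the origin. Of the regions $P_1,\dots,P_n$, where $n\ge2$, we require only that a point of $P_i$ nearest to a query point can be found in polynomial time.

If $D$ is the largest distance from the origin to a region, then $2D\le L^*\le2nD$. We try $O(\log n)$ scalings and keep the best tour found, so we may assume that $1/2\le L^*\le1$. Then an optimal tour is a 1-Lipschitz curve $\gamma:[0,1]\to\R^d$ with $\gamma(0)=\gamma(1)=0$. Put $h=\lceil\log_2n\rceil$.

We build a tree of guesses, of depth $h$. A node carries a dyadic interval $I$, a segment $aa'$, and an {\em accuracy} $\rho\le|I|$, which is a power of two. The segment is a guess for the chord of $\gamma$ over $I$. The root has $I=[0,1]$, $a=a'=0$ and $\rho=1$.

Let $J$ be a half of $I$, and let $cc'$ be the corresponding half of the segment $aa'$. The node has one child for $J$ for each choice of the following:
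\begin{description}
\item[(a)] a power of two $\hat\rho$ with $\rho/4\le\hat\rho\le|J|$;
\item[(b)] endpoints $\hat a,\hat a'$ in the lattice $\hat\rho\,\mathbb Z^d$, within $\ell_\infty$-distance $6\hat\rho$ of $c$ and $c'$, respectively.
\end{description}
Nodes reached by different sequences of choices are distinct. A leaf {\em serves} $P_i$ if its first endpoint is within distance $(\sqrt d+1)2^{-h}$ of $P_i$.

\begin{lemma}\label{lem:size}
The tree has $n^{O(d)}$ nodes.
\end{lemma}

\begin{proof}
Consider a path from the root to depth $j$. The numbers $\log_2(4\hat\rho/\rho)$ along it are nonnegative integers. Their sum is at most $2j$, since the last accuracy is at most $1$. So there are at most $\binom{3j}{j}\le8^j$ sequences of accuracies. At each step there are also two choices of $J$ and at most $13^{2d}$ choices of endpoints.
\end{proof}

A {\em selection} is a subtree that contains the root and, with each of its non-leaf nodes, exactly one child for each half. Its {\em cost} is the sum of the accuracies of its nodes.

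\begin{lemma}\label{lem:curve}
A selection of cost $C$ yields a closed curve of length at most $24\sqrt d\,C$ that passes through the origin and contains the segments of all its leaves.
\end{lemma}

\begin{proof}
Start with the segment of the root, which is a single point, and work downward. Replace the segment $aa'$ of a node by the path from $a$ to $a'$ that runs through the segments of its two children in order. Compare this path with the path $a,a,m,m,a',a'$, where $m$ is the midpoint of $aa'$. Each of the four inner vertices has moved by at most $6\sqrt d$ times the accuracy of its child. Moving a vertex adds at most twice its displacement to the length.
\end{proof}

\begin{lemma}\label{lem:select}
Some selection of cost at most $2+4\sqrt h$ has, for every region, a leaf that serves it.
\end{lemma}

\begin{proof}
We keep the endpoints of each selected node within $\ell_\infty$-distance $\rho$ of the endpoints of the true chord of $\gamma$ over $I$. This holds at the root.

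At a node with interval $I$, give both children the least power of two $\hat\rho\ge\max(\rho/4,b_I)$. Then $\hat\rho\le|I|/2$, and $\hat\rho\le\rho/4+2b_I$. For each half, $c$ and $c'$ are within $\ell_\infty$-distance $\rho+b_I\le5\hat\rho$ of the true endpoints. The lattice points nearest to the true endpoints are therefore legal choices in (b), and they preserve the invariant.

Let $S_j$ be the sum of the selected accuracies at depth $j$. Then $S_0=1$ and
\[S_{j+1}\le S_j/2+4\sum_{I\text{ of depth }j}b_I.\]
Summing over $j$ and applying Lemma~\ref{lem:dev} gives $\sum_jS_j\le2+4\sqrt h$.

Finally, if $\gamma(t)\in P_i$, then a selected leaf whose interval contains $t$ serves $P_i$.
\end{proof}

We look for a good selection with a linear program. It has a variable $x_u\ge0$ for each node $u$, and a variable $f_{i,v}\ge0$ for each region $P_i$ and each leaf $v$ that serves it. We minimize $\sum_u\rho_ux_u$ subject to three conditions:
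\begin{description}
\item[(i)] $x_{\rm root}=1$, and for each non-leaf node $u$ and each half of its interval, the variables $x_v$ of the children for that half sum to $x_u$;
\item[(ii)] $\sum_vf_{i,v}=1$ for each $i$;
\item[(iii)] for each $i$ and each node $u$, the sum of $f_{i,v}$ over the leaves $v$ in the subtree of $u$ is at most $x_u$.
\end{description}
By Lemma~\ref{lem:select} the optimum is at most $2+4\sqrt h$.

From an optimal solution we draw a random selection, starting at the root. At each selected node $u$, independently for each half, we choose the child $v$ with probability $x_v/x_u$. Each node $u$ is then selected with probability $x_u$, so the expected cost is at most $2+4\sqrt h$.

\begin{lemma}\label{lem:round}
Each region is served by a selected leaf with probability at least $1/(h+1)$.
\end{lemma}

\begin{proof}
Fix $i$. Let $Y$ be the sum of $f_{i,v}/x_v$ over the selected leaves $v$ that serve $P_i$. By (ii), $\E Y=1$.

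Let $v$ and $w$ be leaves, possibly equal, with lowest common ancestor $u$. The probability that both are selected is either $0$ or $x_vx_w/x_u$. Hence, by (iii),
\[\E Y^2\le\sum_vf_{i,v}\sum_{u}\frac1{x_u}\sum_{w\text{ under }u}f_{i,w}\le h+1,\]
where $u$ runs over the $h+1$ nodes on the path from the root to $v$. So $\Pr[Y>0]\ge(\E Y)^2/\E Y^2\ge1/(h+1)$.
\end{proof}

\begin{theorem}\label{thm:alg}
For each fixed $d$, TSPN in $\R^d$ has a randomized polynomial-time $O(\log^{5/2}n)$-approximation in each of the following cases:
\begin{description}
\item[(a)] the regions are lines;
\item[(b)] the regions are finite sets of points;
\item[(c)] the regions are finite unions of convex polyhedra, and a starting point is prescribed.
\end{description}
\end{theorem}

\begin{proof}
Suppose first that a starting point is given. Draw $\lceil(h+1)\ln4n\rceil$ independent selections. By Lemma~\ref{lem:round}, with probability at least $3/4$ every region is served in one of them.

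Join the curves of Lemma~\ref{lem:curve} at the origin. Their expected total length is $O(h\log n\cdot\sqrt h)$. For each region, add a round trip to it from a leaf that serves it. These trips have total length at most $2n(\sqrt d+1)2^{-h}=O(1)$. By Markov's inequality, with probability at least $1/2$ we obtain a tour of length $O(\log^{5/2}n)\,L^*$. The running time is polynomial by Lemma~\ref{lem:size}, and repetition raises the probability of success. This proves (c).

For (b), try each point of $P_1$ as the starting point. For (a), try each point given by Lemma~\ref{lem:start}.
\end{proof}

\section{Conclusion}

Together with the approximation schemes for points and for hyperplanes~\cite{afhs}, Theorem~\ref{thm:hard} gives a dichotomy for flats of a fixed dimension $j$ in $\R^d$. There is a PTAS when $j=0$ or $j=d-1$. In every other case, under the assumption of Theorem~\ref{thm:hard}(b), even the ratio $(\log n)^{1-\eps}$ is out of reach.

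The following questions are left open.
\begin{description}
\item[(1)] What is the right exponent of $\log n$ for lines in $\R^3$? Under the same assumption it is at least $1$. It is at most $5/2$ in polynomial time, and at most $2$ in time $n^{O(\log\log n)}$~\cite{aklv}. The instances that we construct can be approximated within $O(\log n)$ by greedy stabbing, so a larger lower bound needs different instances.
\item[(2)] Can the factor $\sqrt h$ in Lemma~\ref{lem:select} be avoided with a tree of polynomial size? This would give the ratio $O(\log^2n)$ in polynomial time.
\end{description}

\end{document}
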